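\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eb}{\overline{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\genus}{genus}

\begin{document}
\title{\bf\Large Normalized solutions with positive energies:\\ a short proof by convex relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
{\small For $N\ge1$ and a general nonlinearity, Jeanjean and Lu proved that the coercive energy
\[
I(u)=\frac12\int_{\R^N}|\nabla u|^2dx-\int_{\R^N}F(u)\,dx
\]
has a local minimizer of positive energy on the sphere $\|u\|_2^2=m$ when $m$ is slightly below the threshold for global minimizers. We show that their local infimum is the global infimum of a truncated energy on the convex set $\|u\|_2^2\le m$. The whole theorem then follows by symmetrization and scaling, without concentration-compactness. On the radial part of the same set the ordinary Palais--Smale condition holds at positive levels, which also gives short proofs of their mountain pass and multiplicity theorems.}

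\section{Introduction}

Given $N\ge1$, $f\in C(\R,\R)$ and $m>0$, we consider the problem
\begin{equation}\tag{$P_m$}\label{P}
-\Delta u+\mu u=f(u)\quad\text{in }\R^N,\qquad \|u\|_2^2=m,\qquad u\in H^1(\R^N),
\end{equation}
in which $\mu\in\R$ is one of the unknowns. Its solutions, called normalized solutions, are the profiles of the standing waves $e^{i\mu t}u(x)$ of mass $m$ for $i\partial_t\psi+\Delta\psi+f(\psi)=0$. With $F(t):=\int_0^tf$, we write
\[
M(u):=\|u\|_2^2,\qquad K(u):=\|\nabla u\|_2^2,\qquad V(u):=\int_{\R^N}F(u)\,dx,\qquad I:=\tfrac12K-V,
\]
\[
S_m:=\{u\in H^1(\R^N)\mid M(u)=m\},\qquad B_m:=\{u\in H^1(\R^N)\mid M(u)\le m\}.
\]
The solutions of \eqref{P} are the critical points of $I_{|S_m}$. One whose energy is least among all solutions is an \emph{energy ground state solution}.

Put $p:=2+4/N$, and let $2^*:=2N/(N-2)$ if $N\ge3$ and $2^*:=\infty$ otherwise. The hypotheses are those of Jeanjean and Lu \cite{JL}.
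\begin{itemize}
\item[$(f1)$] $f(t)/t\to0$ as $t\to0$.
\item[$(f2)$] $\limsup_{|t|\to\infty}f(t)t/|t|^p\le0$. In addition, as $|t|\to\infty$, $f(t)=O(|t|^{2^*-1})$ if $N\ge3$, and $f(t)=o(e^{\alpha t^2})$ for every $\alpha>0$ if $N=2$.
\item[$(f3)$] $F(\zeta)>0$ for some $\zeta\ne0$.
\item[$(f4)$] $\limsup_{t\to0}F(t)/|t|^p\le0$.
\end{itemize}
Some statements also require one of the following.
\begin{itemize}
\item[$(f5)$] For some $\vartheta\in(2,2^*)$, $f(t)t\le\vartheta F(t)$ on $\R$.
\item[$(A)$] $\limsup_{t\to0}\,[f(t)t-2F(t)]/|t|^p\le0$.
\end{itemize}

The global infimum $E_m:=\inf_{S_m}I$ was studied in \cite{JLg}. Its behavior changes at the threshold
\[
m^*:=\inf\{m>0\mid E_m<0\},
\]
which is positive and finite under $(f1)$--$(f4)$: the infimum is attained for $m>m^*$, and is zero and not attained for $m<m^*$. The main result of \cite{JL}, Theorem 1.2 there, says that a local minimizer survives below $m^*$.

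\begin{theorem}\label{th:local}
Let $N\ge1$, let $(f1)$--$(f4)$ hold, and let $\rho=\rho(m^*)$ be any number as in Lemma \ref{lem:I} $(iii)$. For $0<m\le m^*$ put
\[
S_m^\rho:=\{u\in S_m\mid K(u)>\rho\},\qquad \Eb_m:=\inf_{S_m^\rho}I .
\]
Then $\Eb_m\ge E_m=0$, and $\Eb_m$ is continuous and nonincreasing on $(0,m^*]$. There is $m^{**}\in(0,m^*)$ such that $\Eb_m$ is strictly decreasing on $(m^{**},m^*]$ and, for $m$ in this interval:
\begin{itemize}
\item[$(i)$] $\Eb_m$ is attained, with $\Eb_m>0$ if $m<m^*$ and $\Eb_{m^*}=0$;
\item[$(ii)$] every minimizer has constant sign and solves \eqref{P} with $\mu>0$;
\item[$(iii)$] under $(A)$, every minimizer is an energy ground state solution.
\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof. The obstacle to a direct argument is that $S_m^\rho$ is neither weakly closed nor stable under symmetrization. The proof in \cite{JL}, the only one we know in this generality, starts from the results of \cite{JLg}. It runs a concentration-compactness argument at $m=m^*$, relates the monotonicity of $\Eb_m$ to the sign of the multiplier, and then runs a second concentration-compactness argument, in which the weak limit has to be located inside the constraint. We replace all this by the identity
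\begin{equation}\label{eq:key}
\Eb_m=\inf_{B_m}J,\qquad\text{where}\quad J(u):=\tfrac12\max\{K(u),\rho\}-V(u).
\end{equation}
It holds because any amount of mass and of kinetic energy can be placed far away with almost no effect on $V$. The sets $B_m$ are weakly closed and increase with $m$, and symmetrizing a function of constant sign does not increase $J$. Monotonicity is therefore immediate, and the direct method gives a minimizer for $m<m^*$ and $m=m^*$ at once. The proof uses no vanishing lemma, no Brezis--Lieb splitting, and no result of \cite{JL} or \cite{JLg}.

Working on $B_m$ also simplifies the two results of \cite{JL} on saddle points, Theorems 1.3 and 1.4 there.

\begin{theorem}\label{th:MP}
Let $N\ge2$ and let $(f1)$--$(f5)$ hold. For each $m>m^{**}$, \eqref{P} has a radial solution $w$ at a mountain pass level of $I$ on $S_m\cap H^1_r(\R^N)$. One has $I(w)>\Eb_m$ if $m\le m^*$, and $I(w)>0>E_m$ if $m>m^*$. For odd $f$ one can take $w\ge0$.
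\end{theorem}

\begin{theorem}\label{th:mult}
Let $N\ge2$, and let $f$ be odd and satisfy $(f1)$--$(f5)$. Given $k\ge1$, there is $m_k>0$ such that \eqref{P} has at least $k$ pairs of radial solutions of positive energy whenever $m>m_k$.
\end{theorem}

Their original proofs rest on Palais--Smale--Pohozaev sequences and the deformation theory of Ikoma and Tanaka \cite{IT}, which serve to control the sign of $\mu$. On $B_m$ the inequality constraint yields strong convergence of the gradients, so the Pohozaev identity is needed only for exact solutions and an ordinary pseudo-gradient flow suffices. A different route was recently taken by Cingolani, Gallo and Tanaka \cite{CGT}, through the least action level at fixed $\mu$ and a Pohozaev-type compactness condition. It gives two positive solutions without $(f5)$ when $N=2,3$ and $f$ behaves like a suitable power at zero. We do not recover that extension.

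\begin{remark}
Several ingredients are borrowed. Relaxing a mass constraint to an inequality and then symmetrizing goes back at least to Lieb \cite{Lieb}. For general nonlinearities, minimization on $B_m$ is due to Bieganowski and Mederski \cite{BM}, and Schino \cite{Sch} applied it to coercive problems at negative energy. Symmetrization was used for the cubic-quintic model in \cite{KOPV}. Lemma \ref{lem:m*} reads the scaling argument of \cite{JLg} as a sharp inequality, in the spirit of \cite{Wei,KOPV}. From \cite{JL} we keep the estimates of Lemma \ref{lem:I}, the choice of $m^{**}$, the addition of mass on a disjoint support, the splitting into positive and negative parts, and the mountain pass geometry. Critical point theory on convex sets is classical, see \cite[Section II.12]{Str} and \cite{Szu}. What we have not seen elsewhere is the identity \eqref{eq:key}, and the use of $B_m$ to dispense with Palais--Smale--Pohozaev sequences in this problem.
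\end{remark}

Section \ref{s:prelim} collects elementary estimates, and Section \ref{s:local} proves Theorem \ref{th:local}. Theorems \ref{th:MP} and \ref{th:mult} are proved in Sections \ref{s:MP} and \ref{s:SMP}. Section \ref{s:app} checks that nothing needed for the cubic-quintic equation is lost.

\section{Preliminary results}\label{s:prelim}

From now on $(f1)$--$(f4)$ are assumed. Then $I$ is $C^1$ on $H^1(\R^N)$, and $I'$ is weakly sequentially continuous. We use the following classical facts.
\begin{itemize}
\item[(a)] \emph{Gagliardo--Nirenberg.} $\|u\|_p^p\le CM(u)^{2/N}K(u)$. Also $\|u\|_\infty^4\le M(u)K(u)$ if $N=1$, and $\|u\|_{10}^{10}\le CM(u)K(u)^4$ if $N=2$.
\item[(b)] \emph{Symmetrization} \cite{LL}. If $0\le u\in H^1(\R^N)$, its symmetric decreasing rearrangement $u^*$ is equimeasurable with $u$, and $K(u^*)\le K(u)$.
\item[(c)] \emph{Radial compactness} \cite[Proposition 1.7.1]{Caz}. A bounded sequence of radial functions in $H^1(\R^N)$ is relatively compact in $L^p(\R^N)$ if $N\ge2$, or if the functions are monotone in $|x|$.
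\item[(d)] \emph{Pohozaev identity} \cite[Part I, Proposition 1]{BL}. If $u\in H^1(\R^N)$ solves $-\Delta u+\mu u=f(u)$, then
\begin{equation}\label{eq:Poh}
\tfrac12\mu M(u)=V(u)-\tfrac{N-2}{2N}K(u)=\tfrac1NK(u)-I(u).
\end{equation}
Since also $K(u)+\mu M(u)=\int f(u)u\,dx$, such a function satisfies
\[
P(u):=K(u)-\frac N2\int_{\R^N}[f(u)u-2F(u)]\,dx=0.
\]
\end{itemize}
For $s>0$ the dilation $u_s:=u(s^{-1/N}\cdot)$ satisfies
\begin{equation}\label{eq:dil}
M(u_s)=sM(u),\qquad V(u_s)=sV(u),\qquad K(u_s)=s^{1-2/N}K(u).
\end{equation}

\begin{lemma}\label{lem:I}
Let $m>0$.
\begin{itemize}
\item[$(i)$] There is $C>0$ such that $I\ge\frac14K-C$ on $B_m$.
\item[$(ii)$] If $\{u_n\}$ is bounded in $H^1(\R^N)$ and $u_n\to u$ in $L^p(\R^N)$, then
\[
\limsup V(u_n)\le V(u),\qquad\limsup\int f(u_n)u_n\,dx\le\int f(u)u\,dx.
\]
\item[$(iii)$] There is $\rho(m)>0$ such that every $u\in B_m$ with $K(u)\le4\rho(m)$ satisfies $V(u)\le\frac14K(u)$, that is $I(u)\ge\frac14K(u)$, and, if $(A)$ holds, $P(u)\ge\frac12K(u)$.
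\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ By $(f1)$ and $(f2)$, $F(t)\le\varepsilon|t|^p+C_\varepsilon t^2$ for any $\varepsilon>0$. Apply (a).

$(ii)$ Let $G(t)$ be $F(t)$ or $f(t)t$. Then $\varepsilon t^2+C_\varepsilon|t|^p-G(t)\ge0$. Fatou's lemma, applied to this function along almost everywhere convergent subsequences, gives $\limsup\int G(u_n)\le\int G(u)+\varepsilon\sup_nM(u_n)$. Let $\varepsilon\to0$.

$(iii)$ Let $G(t)$ be $F(t)$ or, under $(A)$, $f(t)t-2F(t)$. Given $\varepsilon>0$, choose $\delta>0$ with $G(t)\le\varepsilon|t|^p$ for $|t|\le\delta$. By (a), it is enough to see that $\int_{\{|u|>\delta\}}|G(u)|=o(K(u))$ as $K(u)\to0$ in $B_m$. If $N=1$, the set $\{|u|>\delta\}$ is eventually empty. If $N\ge3$, the integral is at most $C\|u\|_{2^*}^{2^*}\le CK(u)^{N/(N-2)}$. If $N=2$, it is at most
\[
C\int_{\R^2}|u|^5(e^{u^2}-1)\,dx\le C\|u\|_{10}^5\Big(\int_{\R^2}(e^{2u^2}-1)\,dx\Big)^{1/2}\le CK(u)^2,
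\]
by (a) and the Trudinger--Moser bound $\int(e^{2u^2}-1)\le CM(u)$, valid for $K(u)\le1$ \cite{AT}.
\end{proof}

\begin{lemma}\label{lem:m*}
One has $0<m^*<\infty$ and, for every $m>0$,
\begin{equation}\label{eq:sharp}
\inf_{u\in S_m}\frac{2I(u)}{K(u)}=1-\Big(\frac m{m^*}\Big)^{2/N}.
\end{equation}
In particular $I\ge0$ on $B_{m^*}$, and $I(u)>0$ if $0<M(u)<m^*$.
\end{lemma}

\begin{proof}
Let $Q:=\sup_{S_1}2V/K$. It is finite by (a), since $F(t)\le C|t|^p$ by $(f2)$ and $(f4)$. The function equal to $\zeta$ for $|x|\le R$, to $0$ for $|x|\ge R+1$, and affine in $|x|$ in between has $V>0$ for large $R$. Dilating it into $S_1$ gives $Q>0$. By \eqref{eq:dil}, the left side of \eqref{eq:sharp} equals $1-Qm^{2/N}$. It is negative exactly when $E_m<0$, so $m^*=Q^{-N/2}$.
\end{proof}

\section{Local minimizers}\label{s:local}

Here $\rho=\rho(m^*)$, $0<m\le m^*$, and $J$ is the functional in \eqref{eq:key}. Note that $J\ge I\ge0$ on $B_m$, and that $J=I$ where $K\ge\rho$.

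\subsection{The local infimum as a global one}

\begin{lemma}\label{lem:key}
One has $\Eb_m=\inf_{B_m}J$ and $E_m=0$.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\R^N)$ with $M(u)<m$, and let $\kappa>K(u)$. Adjusting the height and width of a bump, choose $\varphi\in C_c^\infty(\R^N)$ with $M(\varphi)=m-M(u)$ and $K(\varphi)=\kappa-K(u)$. Put
\[
u_n:=u+\frac1{\sqrt n}\sum_{j=1}^n\varphi(\cdot-jy),
\]
with $y\in\R^N$ so large that all the supports are disjoint. Then $M(u_n)=m$, $K(u_n)=\kappa$ and, by $(f1)$,
\[
V(u_n)-V(u)=n\int_{\R^N}F(\varphi/\sqrt n)\,dx\to0 .
\]
Hence $\Eb_m\le\kappa/2-V(u)$ for every $\kappa>\max\{K(u),\rho\}$, that is $\Eb_m\le J(u)$. Such functions $u$ are dense in $B_m$, so $\Eb_m\le\inf_{B_m}J$. The reverse inequality holds because $J=I$ on $S_m^\rho\subset B_m$. Finally, the choice $u=0$, $\kappa\to0$ gives $E_m\le0$, hence $E_m=0$.
\end{proof}

\begin{lemma}\label{lem:cont}
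The function $m\mapsto\Eb_m$ is nonincreasing and continuous, and $\Eb_{m^*}=0$.
\end{lemma}

\begin{proof}
It is nonincreasing because $B_m$ increases with $m$. Since $J(0)=\rho/2$, only those $u\in B_m$ with $J(u)\le\rho$ matter in \eqref{eq:key}. For them $K(u)$ is bounded independently of $m\le m^*$, by Lemma \ref{lem:I} $(i)$. For $0<s<1$ we have $u_s\in B_{sm}$ and
\[
J(u_s)\le\frac1{2s}\max\{K(u),\rho\}-sV(u)\le sJ(u)+C(s^{-1}-s).
\]
Thus $\Eb_m\le\Eb_{sm}\le\Eb_m+C(s^{-1}-s)$, which proves continuity.

By \eqref{eq:sharp} there are $u_n\in S_{m^*}$ with $I(u_n)/K(u_n)\to0$. Lemma \ref{lem:I} $(iii)$ and $(i)$ give $4\rho<K(u_n)\le C$ for large $n$. So $u_n\in S_{m^*}^\rho$ and $I(u_n)\to0$.
\end{proof}

\subsection{Existence of local minimizers}

\begin{proof}[Proof of Theorem \ref{th:local}]
By Lemma \ref{lem:cont} there is $m^{**}\in(0,m^*)$ such that
\begin{equation}\label{eq:m**}
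\Eb_m<\min\{\tfrac14,\tfrac1N\}\,\rho\qquad\text{for all }m\in(m^{**},m^*].
\end{equation}
This is also the condition imposed in \cite{JL}, so the range of masses is the same. Fix such an $m$.

\smallskip
\emph{Step 1: sign.} Let $u\in B_m$ with $J(u)<\rho/4$. Then
\begin{equation}\label{eq:far}
K(u)>4\rho,
\end{equation}
since otherwise $V(u)\le\frac14K(u)$ and $J(u)\ge\frac14\max\{K(u),\rho\}$. Write $u=u'+u''$, where $u',u''$ are $\max\{u,0\}$ and $\min\{u,0\}$, ordered so that $K(u')\ge K(u'')$. Then $K(u')>2\rho$ and $M(u'')<m^*$. By Lemma \ref{lem:m*},
\[
J(u)=J(u')+I(u'')\ge J(u'),\qquad\text{with equality only if }u''=0.
\]
So every minimizer of $J$ on $B_m$ has constant sign, and there is a minimizing sequence $\{u_n\}$ of functions of constant sign.

\smallskip
\emph{Step 2: existence.} Replace $u_n$ by $\pm|u_n|^*$, keeping its sign. This preserves $M$ and $V$ and does not increase $J$. By Lemma \ref{lem:I} $(i)$ and (c), a subsequence converges to a radial $v\in B_m$, weakly in $H^1$ and strongly in $L^p$. Since $K(v)\le\liminf K(u_n)$ and $V(v)\ge\limsup V(u_n)$, the function $v$ minimizes $J$ on $B_m$.

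\smallskip
\emph{Step 3: mass and multiplier.} Let $v$ be any minimizer of $J$ on $B_m$. By \eqref{eq:far}, $J(v_s)=I(v_s)$ for $s$ near $1$. By \eqref{eq:dil} and \eqref{eq:m**},
\begin{equation}\label{eq:der}
\frac{d}{ds}\Big|_{s=1}J(v_s)=I(v)-\frac1NK(v)<0.
\end{equation}
Hence $J(v_s)<\Eb_m$ for all $s>1$ close to $1$. Such $v_s$ cannot lie in $B_m$, so $M(v)=m$. If $m<m'\le m^*$, they do lie in $B_{m'}$ for $s$ close to $1$, so $\Eb_{m'}<\Eb_m$. In particular $\Eb_m>\Eb_{m^*}=0$ for $m<m^*$.

The minimizers of $J$ on $B_m$ are thus exactly those of $I$ on $S_m^\rho$. As $S_m^\rho$ is open in $S_m$, they solve \eqref{P}, and $\mu>0$ by \eqref{eq:Poh} and \eqref{eq:der}. This proves the strict monotonicity, $(i)$ and $(ii)$.

Finally, any solution $u$ of \eqref{P} has $P(u)=0$. Under $(A)$, Lemma \ref{lem:I} $(iii)$ then gives $u\in S_m^\rho$, so $I(u)\ge\Eb_m$. This is $(iii)$.
\end{proof}

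\section{Mountain pass solutions}\label{s:MP}

In this section and the next, $N\ge2$ and $(f5)$ holds. Fix $m>0$. We work on the closed convex set $D:=B_m\cap H^1_r(\R^N)$, with the $H^1$ norm $\|\cdot\|$. Put $\varrho:=\rho(\max\{m,m^*\})$, so that
\begin{equation}\label{eq:barrier}
I(u)\ge\tfrac14K(u)\qquad\text{if }u\in D\text{ and }K(u)\le4\varrho.
\end{equation}
Let $Z_c$ be the set of radial solutions of \eqref{P} with energy $c$, and define the slope
\[
g(u):=\sup\{I'(u)(u-z)\mid z\in D,\ \|z-u\|<1\},\qquad u\in D.
\]

\begin{lemma}\label{lem:PS}
If $u_n\in D$, $I(u_n)\to c>0$ and $g(u_n)\to0$, then a subsequence converges in $H^1(\R^N)$ to an element of $Z_c$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:I} $(i)$ and (c), we may assume that $u_n\to u\in D$ weakly in $H^1$ and strongly in $L^p$. For $z\in D$, convexity gives
\begin{equation}\label{eq:VI}
I'(u_n)(u_n-z)\le(1+\|u_n-z\|)\,g(u_n)\to0.
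\end{equation}
Now $I'(u_n)z\to I'(u)z$, and $I'(u_n)u_n\ge I'(u)u+K(u_n)-K(u)-o(1)$ by Lemma \ref{lem:I} $(ii)$. Therefore
\begin{equation}\label{eq:VI2}
0\le\limsup K(u_n)-K(u)\le I'(u)(z-u)\qquad\text{for all }z\in D.
\end{equation}
The choice $z=u$ gives $K(u_n)\to K(u)$. By $(f5)$ and \eqref{eq:VI} with $z=0$, we have $\vartheta V(u_n)\ge\int f(u_n)u_n\ge-o(1)$. Hence $K(u)\ge2c$, and $u\neq0$.

By \eqref{eq:VI2}, $u$ minimizes the linear form $I'(u)$ on $D$. So $-\Delta u+\mu u=f(u)$ for some $\mu$, with $\mu=0$ if $M(u)<m$. (Radial test functions suffice, by averaging over rotations.) By $(f5)$ and \eqref{eq:Poh},
\[
K(u)+\mu M(u)\le\vartheta V(u)=\vartheta\,\tfrac{N-2}{2N}K(u)+\tfrac\vartheta2\,\mu M(u).
\]
Since $2<\vartheta<2^*$, this forces $\mu>0$. Thus $M(u)=m$, and the convergence is strong.
\end{proof}

The usual deformation lemma follows, and we include its proof. The distance to the empty set is $+\infty$.

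\begin{lemma}\label{lem:def}
Given $c,r>0$, there are $\varepsilon\in(0,c)$ and a continuous map $\eta:D\to D$, odd if $f$ is odd, such that $\eta(u)=u$ if $I(u)\le c/2$, and
\[
I(\eta(u))<c-\varepsilon\qquad\text{if }I(u)\le c+\varepsilon\text{ and }\dist(u,Z_c)\ge2r.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:PS} there is $\delta\in(0,c/2)$ such that $g>\delta$ on the closed set
\[
\Sigma:=\{u\in D\mid|I(u)-c|\le\delta,\ \dist(u,Z_c)\ge r\}.
\]
For each $a\in\Sigma$ there is thus $z_a\in D$ such that $\|z_a-u\|<1$, $I'(u)(z_a-u)<-\delta$ and $I(u)>c/2$ for all $u\in D$ near $a$. Patch these constant maps with the identity of $D\setminus\Sigma$ by a locally Lipschitz partition of unity. This gives a locally Lipschitz $T:D\to D$, equal to the identity on $\{I\le c/2\}$, with
\[
\|T(u)-u\|\le1,\qquad I'(u)(T(u)-u)\le-\delta\,\mathbf 1_\Sigma(u).
\]
If $f$ is odd, replace $T(u)$ by $\frac12(T(u)-T(-u))$, which has the same properties. The equation $\dot u=T(u)-u$ reads $u(t)=e^{-t}u(0)+\int_0^te^{\tau-t}T(u(\tau))\,d\tau$. The right side is an average of points of $D$, so Picard iteration defines a semiflow in $D$. It has speed at most $1$, hence is global, and $I$ is nonincreasing along it.

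Let $\eta$ be the map at time $r$, and let $0<\varepsilon<\min\{\delta,\delta r/2\}$. A trajectory violating the last assertion would stay in $\Sigma\cap\{|I-c|\le\varepsilon\}$ during $[0,r]$. Its energy would then drop by at least $\delta r>2\varepsilon$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:MP}]
Let $\Gamma$ be the set of $\gamma\in C([0,1],D)$ with
\[
K(\gamma(0))<\varrho,\qquad K(\gamma(1))>4\varrho,\qquad I(\gamma(0)),\ I(\gamma(1))<\varrho/2,
\]
and let $c:=\inf_{\gamma\in\Gamma}\max_tI(\gamma(t))$. Let $v$ be the radial local minimizer of mass $\min\{m,m^*\}$ found in Section \ref{s:local}. The segment $t\mapsto tv$ belongs to $\Gamma$: use \eqref{eq:m**} and \eqref{eq:far} if $m\le m^*$, and $I(v)=0$ and \eqref{eq:barrier} if $m>m^*$. Every path in $\Gamma$ meets $\{K=4\varrho\}$, so $c\ge\varrho$. If $Z_c$ were empty, $\eta$ would map an almost optimal path to a path in $\Gamma$ lying below $c-\varepsilon$. Hence there is $w\in Z_c$, and $I(w)\ge\varrho$ gives the stated inequalities.

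We check that $c$ does not change if only paths in $S_m$ are allowed, so that it is the level defined in \cite{JL}. Take radial $\chi,\varphi\in C_c^\infty(\R^N)$ with disjoint supports, $0\le\chi\le1$, $\chi=1$ near $0$ and $M(\varphi)=1$. For $\gamma\in\Gamma$ let
\[
\gamma_R(t):=\chi(\cdot/R)\,\gamma(t)+a_R(t)R^{-N/2}\varphi(\cdot/R),
\]
where $a_R(t)\in[0,\sqrt m]$ is determined by $M(\gamma_R(t))=m$. As $R\to\infty$, the first term tends to $\gamma(t)$ in $H^1$, while $K$ and, by $(f1)$, $V$ of the second tend to $0$, all uniformly in $t$. So $\gamma_R\in\Gamma$ for large $R$, and $\max I\circ\gamma_R\to\max I\circ\gamma$.

Now let $f$ be odd. With $t^+:=\max\{t,0\}$, define $\tilde I,\tilde\Gamma,\tilde c$ from the nonlinearity $f(t^+)$, keeping the same $\varrho$. We have $\tilde I(|u|)=I(u)$ and $I(u^+)\le\tilde I(u)$. If $\gamma\in\Gamma$, then $|\gamma|\in\tilde\Gamma$. If $\gamma\in\tilde\Gamma$, then $V(\gamma(1)^+)>\varrho$, so $K(\gamma(1)^+)>4\varrho$ by \eqref{eq:barrier}, and $\gamma^+\in\Gamma$. Hence $\tilde c=c$. Lemmas \ref{lem:PS} and \ref{lem:def} use only $(f1)$, $(f2)$ and $(f5)$, so they apply to $\tilde I$. We obtain a radial $w\in S_m$ with $\tilde I(w)=c$ and $-\Delta w+\mu w=f(w^+)$, $\mu>0$. Testing with $\min\{w,0\}$ gives $w\ge0$, so $w\in Z_c$.
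\end{proof}

\section{Symmetric mountain pass solutions}\label{s:SMP}

Let $f$ be odd, and let $\mathbb B^k$ and $\mathbb S^{k-1}$ be the closed unit ball and the unit sphere of $\R^k$. The genus of a compact symmetric set $Y\subset\R^k\setminus\{0\}$ is the least $j$ for which there is an odd continuous map $Y\to\R^j\setminus\{0\}$, with $\genus\emptyset=0$. It is monotone and subadditive, and the boundary of a bounded symmetric open neighborhood of $0$ has genus $k$; see \cite[Section 7]{Rab}.

The next lemma is essentially \cite[Part II, Theorem 10]{BL}. We give a direct construction.

\begin{lemma}\label{lem:sphere}
For each $k\ge1$ there is an odd continuous map $\pi:\mathbb S^{k-1}\to H^1_r(\R^N)$ with $I\circ\pi<0$.
\end{lemma}

\begin{proof}
For $\sigma\in\mathbb S^{k-1}$ and $L>0$ put
\[
u^{\sigma,L}(x):=\zeta\tanh\Big(L(1-|x|)^+\sum_{i=1}^k\sigma_i|x|^{i-1}\Big).
\]
A nonzero polynomial has finitely many roots, and $F$ is even. So if $\sigma_n\to\sigma$ and $L_n\to\infty$, dominated convergence gives $V(u^{\sigma_n,L_n})\to F(\zeta)\,|\mathbb B^N|>0$. By compactness, $\min_\sigma V(u^{\sigma,L})>0$ for some $L$. In view of \eqref{eq:dil}, we can take $\pi(\sigma):=(u^{\sigma,L})_s$ with $s$ large.
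\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mult}]
Let $m>m_k:=\max M\circ\pi$. We may assume that \eqref{P} has only finitely many radial solutions of positive energy. Let $\Gamma_k$ be the set of odd continuous maps $\gamma:\mathbb B^k\to D$ with $I\circ\gamma<0$ on $\mathbb S^{k-1}$. It contains the cone $t\sigma\mapsto t\pi(\sigma)$. For $c>0$ put
\[
n(c):=\min_{\gamma\in\Gamma_k}\genus\{I\circ\gamma\ge c\}.
\]
This integer is nonincreasing in $c$ and vanishes for large $c$. For $\gamma\in\Gamma_k$, \eqref{eq:barrier} gives $K\circ\gamma>4\varrho$ on $\mathbb S^{k-1}$. So $\{K\circ\gamma<4\varrho\}$ is a symmetric open neighborhood of $0$ in $\R^k$, and $I\circ\gamma\ge\varrho$ on its boundary. Hence $n(\varrho)=k$.

Fix $c>0$. As $Z_c$ is finite, symmetric and does not contain $0$, the set $U:=\{u\in D\mid\dist(u,Z_c)\le2r\}$ admits an odd continuous map to $\{-1,1\}$ if $r$ is small. Take $\varepsilon,\eta$ from Lemma \ref{lem:def}. For $\gamma\in\Gamma_k$ we have $\eta\circ\gamma\in\Gamma_k$ and
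\[
\{I\circ\eta\circ\gamma\ge c-\varepsilon\}\subset\{I\circ\gamma\ge c+\varepsilon\}\cup\gamma^{-1}(U).
\]
Thus $n(c-\varepsilon)\le n(c+\varepsilon)+1$, and $n(c-\varepsilon)=n(c+\varepsilon)$ if $Z_c=\emptyset$. So $n$ descends from $k$ to $0$ by $k$ jumps of size one, each at a level $c\ge\varrho$ with $Z_c\neq\emptyset$.
\end{proof}

\section{Application to the cubic-quintic equation}\label{s:app}

For $N=3$, the nonlinearity $f(t)=t^3-t^5$ satisfies $(f1)$--$(f5)$, with $\vartheta=4$, and $(A)$. All three theorems therefore apply. To prove orbital stability of the set of local minimizers, Jeanjean and Lu use one further fact, stated as a remark after their theorem. It played no role above. We record that, once Section \ref{s:local} is available, their splitting argument for it takes only a few lines.

\begin{proposition}
Let $N\ge1$, let $(f1)$--$(f4)$ hold, and let $m\in(m^{**},m^*]$. Every minimizing sequence $\{u_n\}\subset S_m^\rho$ for $\Eb_m$ is relatively compact in $H^1(\R^N)$ up to translations.
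\end{proposition}

\begin{proof}
For large $n$, \eqref{eq:far} gives $K(u_n)>4\rho$ and hence $V(u_n)>\rho$. By Lemma \ref{lem:I}, $\{u_n\}$ is bounded in $H^1$ and does not tend to $0$ in $L^p$. By Lions' lemma \cite[Lemma I.1]{Lio}, after translations and along a subsequence, $u_n\to v\ne0$ weakly and almost everywhere. The Brezis--Lieb lemma, in the form \cite[Lemma 2.6]{JLs}, gives $I(u_n)=I(v)+I(u_n-v)+o(1)$, and the same splitting holds for $M$ and $K$. In particular $u_n-v\in B_m$ for large $n$.

If $K(v)\le\rho$, then eventually $K(u_n-v)>\rho$ and $I(u_n-v)\ge\Eb_m$ by \eqref{eq:key}. So $I(v)\le0$, contrary to Lemma \ref{lem:I} $(iii)$. Hence $K(v)>\rho$, and $J(v)=I(v)\le\Eb_m$ because $I(u_n-v)\ge0$. By Step 3, $M(v)=m$. Thus $u_n\to v$ in $L^2$ and in $L^p$, and Lemma \ref{lem:I} $(ii)$ yields $\limsup K(u_n)\le2\Eb_m+2V(v)=K(v)$.
\end{proof}

\end{document}
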